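\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CN}{\mathrm{O}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bic}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\op}{op}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Reconstructing Network Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
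\maketitle

\begin{abstract}
\noindent A network model specifies a kind of network, with rules for overlay and disjoint union. Baez, Foley, Moeller and Pollard constructed an operad from any such model. We solve the inverse problem: we determine which operads arise, up to equivalence, and when two models have equivalent operads, or merely equivalent categories of algebras. For monoid-valued models, the operad forgets exactly a `twist', and the category of algebras forgets in addition exactly a choice of full idempotents. It follows that the models valued in a variety of monoids are determined by their operads if and only if the variety is proper, and by their categories of algebras if and only if it omits the bicyclic monoid. The proofs rest on two results about arbitrary typed operads of sets. One recovers an operad, up to Cauchy completion, from its abstract category of algebras. The other is a necessary and sufficient condition for an opfibration of operads to come from a strict algebra in $\Cat$.
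\end{abstract}

\section{Introduction}

A network model describes a kind of network, and its operad is a language for assembling networks of that kind. Here we ask how much of the description can be read back from the language.

Given a set $C$ of vertex colors, a network model is a lax symmetric monoidal functor $F \maps \Sym(C) \to \Cat$ on the free strict symmetric monoidal category $\Sym(C)$. The basic example has one color and takes values in monoids: $\SG(n)$ is the set of simple graphs on $\{1,\dots,n\}$, under union. The main theorem of Baez, Foley, Moeller and Pollard \cite{BFMP} assigns to $F$, functorially, a typed operad $\CN_F$. This is the operad underlying the Grothendieck construction $\Int F$, which they show to be symmetric monoidal.

Moeller and Vasilakopoulou \cite{MV} strengthened the last step to a 2-equivalence between lax monoidal pseudofunctors and monoidal fibrations, with a split version for functors. There are similar results for operads and for $\infty$-categories \cite{HermidaFib,Heuts,Ramzi}. They recover $F$ from $\Int F$ \emph{together with its projection to} $\Sym(C)$. But this projection is not part of the operad, and in applications one works with the algebras of the operad. So three questions remain. Which operads are network operads? Does $\CN_F$ determine $F$? Does the bare category $\Alg(\CN_F)$ of algebras in $\Set$, with no forgetful functor, determine $F$?

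A small example shows that something can be lost. Consider networks consisting of a simple graph $g$ and a permutation $\sigma$ of its vertices. We can overlay them by either of the rules
\begin{equation}
\label{eq:two_rules}
(g,\sigma)(h,\tau) = (g \cup h, \sigma\tau), \qquad (g,\sigma)(h,\tau) = (g \cup \sigma(h), \sigma\tau).
\end{equation}
The two resulting network models are not isomorphic, yet their operads are. The reason is that these networks can themselves permute vertices. We call such an action a `twist'.

Our main results answer all three questions.
\begin{enumerate}
\item An operad is equivalent to a network operad if and only if it is representable and has a `grading'. This is a morphism to the operad of some $\Sym(C)$ such that exchanging two equal inputs lying over the unit object has no effect. Network models up to equivalence correspond bijectively to graded representable operads up to equivalence (Thm.~\ref{thm:recognition}).
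\item Monoid-valued models have equivalent operads if and only if they differ by a twist (Thm.~\ref{thm:twists}). They have equivalent categories of algebras if and only if one is a twist of a `full corner' of the other (Thm.~\ref{thm:classification}). Cor.~\ref{cor:general} gives the answers for arbitrary models.
\item The models valued in a variety of monoids $\V$ are determined by their operads if and only if $\V$ is not the variety of all monoids. They are determined by their categories of algebras if and only if $\V$ does not contain the bicyclic monoid (Thm.~\ref{thm:varieties}).
\end{enumerate}
In particular, the models of graphs, multigraphs, hypergraphs and Petri nets in \cite{BFMP}, and the graphic models used by Moeller \cite{Moeller} for networks of bounded degree, are all determined among monoid-valued models by their categories of algebras.

Two of our tools concern arbitrary operads. The first, Thm.~\ref{thm:morita}, says that \emph{every} equivalence between categories of algebras comes from an equivalence between the Cauchy completions of the operads. Caviglia and Guti\'errez \cite{CG} determined when a \emph{given morphism} of operads induces an equivalence. Zetto \cite{Zetto} recovers an operad from different data, its marked symmetric monoidal category of right modules. For algebraic theories, Ad\'amek, Sobral and Sousa \cite{ASS} describe Morita equivalence using idempotents on products of sorts. Our point is that for operads of sets only idempotents on single types can occur, and that the multilinear operations can be recognized categorically.

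The second tool, Thm.~\ref{thm:strict}, finds the image of the symmetric Grothendieck construction of \cite{BFMP} over any base. This does not follow from \cite{MV}, since a symmetric monoidal fibration need not be equivalent to a split one. Strictification results are available when the symmetric groups act freely on the base operad; see Weber \cite{Weber}. But they never act freely on the operad of a symmetric monoidal category, because of the unit object.

Section \ref{sec:models} fixes notation. In Section \ref{sec:twists} we study twists. In Section \ref{sec:morita} we recover operads from their algebras, and in Section \ref{sec:algebras} we apply this to monoid-valued models. Section \ref{sec:grothendieck} treats the Grothendieck construction, and Section \ref{sec:general} applies it to general network models.

\section{Network models and their operads}
\label{sec:models}

Our operads are small, typed, symmetric operads of sets, with nullary operations allowed. For $f \in O(x_1,\dots,x_n;y)$ and $\sigma \in S_n$ we have $f\sigma \in O(x_{\sigma 1},\dots,x_{\sigma n};y)$. A natural transformation between morphisms $H,K \maps O \to O'$ consists of unary operations $\alpha_x \maps Hx \to Kx$ with $\alpha_y \circ Hf = Kf \circ (\alpha_{x_1},\dots,\alpha_{x_n})$. A morphism is an \define{equivalence} if it is fully faithful and essentially surjective on types.

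A symmetric monoidal category $\A$ has an operad $\op(\A)$, whose operations are the morphisms $x_1 \otimes \cdots \otimes x_n \to y$. Morphisms $\op(\A) \to \op(\A')$ are the same as lax symmetric monoidal functors, and natural transformations between them are monoidal natural transformations. Thus equivalences are symmetric monoidal equivalences. An operation $u \in O(x_1,\dots,x_n;y)$ is \define{universal} if composing with it gives bijections
\[ O(y,z_1,\dots,z_m;t) \to O(x_1,\dots,x_n,z_1,\dots,z_m;t) \]
for all $z_j$ and $t$. An operad is \define{representable} if every list of types is the source of a universal operation. Each $\op(\A)$ is representable. For these notions see \cite{EM,HermidaRep}.

The objects of $\Sym(C)$ are words in $C$, with the empty word written $I$. A morphism $c_1\cdots c_n \to c_1' \cdots c_n'$ is a permutation $\sigma \in S_n$ with $c'_{\sigma i} = c_i$. With one color we write $\Sym$ and identify words with natural numbers.

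\begin{defn}[\cite{BFMP}]
A $C$-colored \define{network model} is a lax symmetric monoidal functor $F \maps \Sym(C) \to (\Cat,\times)$. A morphism from $F$ to a $D$-colored model $G$ is a function $f \maps C \to D$ with a monoidal natural transformation $F \Rightarrow G f_*$, where $f_* \maps \Sym(C) \to \Sym(D)$ applies $f$ to each letter.
\end{defn}

So an isomorphism of models may rename the colors. We write $\sqcup$ for the structure maps $F(w) \times F(v) \to F(wv)$. The strict symmetric monoidal category $\Int F$ has objects $(w,x)$ with $x \in F(w)$. Its morphisms $(w,x) \to (w',x')$ are pairs $(\sigma,g)$ with $\sigma \maps w \to w'$ and $g \maps \sigma(x) \to x'$. They obey
\[ (\sigma,g) \circ (\tau,h) = (\sigma\tau, g \circ \sigma(h)), \qquad (\sigma,g) \otimes (\tau,h) = (\sigma \otimes \tau, g \sqcup h), \]
and the braiding is that of $\Sym(C)$ paired with an identity. The \define{network operad} of $F$ is $\CN_F = \op(\Int F)$. We write $p_F$ for the projection $\Int F \to \Sym(C)$ and for the corresponding morphism of operads.

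We call $F$ \define{monoid-valued} if every $F(w)$ has exactly one object, and \define{connected} if every $F(w)$ is nonempty and connected.

\begin{lem}
\label{lem:colors}
Let $F$ and $G$ be connected models, and $H \maps \Int G \to \Int F$ a symmetric monoidal equivalence. Then their colors can be identified by a bijection so that $H$ sends objects over each one-letter word $c$ to objects over $c$.
\end{lem}

\begin{proof}
Two objects of $\Int F$ lie in the same connected component exactly when their words are rearrangements of each other. So the components form the free commutative monoid on the colors, and likewise for $G$. The isomorphism of these monoids induced by $H$ matches their unique bases.
\end{proof}

A $C$-colored \define{prop} is a strict symmetric monoidal category whose objects are the words in $C$, under concatenation. A morphism of props is a strict symmetric monoidal functor taking colors to colors.

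\begin{lem}
\label{lem:straighten}
A strong symmetric monoidal functor $H$ from a prop to a strict symmetric monoidal category is monoidally isomorphic to a strict one that agrees with $H$ on colors.
\end{lem}

\begin{proof}
Conjugate $H$ by its coherence isomorphisms $Hc_1 \otimes \cdots \otimes Hc_n \to H(c_1\cdots c_n)$.
\end{proof}

\section{Twists}
\label{sec:twists}

In this section all models are monoid-valued, and we write overlay as multiplication. Then $\Int F$ is a prop containing $\Sym(C)$ and the monoids $F(w)$. Each morphism $w \to w'$ is uniquely a composite $g\sigma$, with $\sigma \maps w \to w'$ in $\Sym(C)$ and $g \in F(w')$. We have $\sigma g \sigma^{-1} = \sigma(g)$ and $g \otimes h = g \sqcup h$.

Every $C$-colored prop $\PP$ receives a unique morphism from $\Sym(C)$ that is the identity on objects. A \define{retraction} of $\PP$ is a morphism of props $q \maps \PP \to \Sym(C)$ that is the identity on objects; necessarily $q(\sigma) = \sigma$. Its \define{kernel} is given by $K(w) = \{f \in \PP(w,w) : q(f) = 1\}$. The following is an easy case of the correspondence in \cite{MV}.

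\begin{lem}
\label{lem:kernel}
The kernel $K$ of a retraction of $\PP$ is a network model, and $\Int K \cong \PP$ as props. The kernel of $p_F$ is $F$.
\end{lem}

\begin{proof}
Let permutations act by conjugation and put $g \sqcup h = g \otimes h$. This operation is a natural, associative and unital family of homomorphisms, and it is symmetric by naturality of the braiding. The map $(\sigma,g) \mapsto g\sigma$ preserves composition, tensor product and braiding. Its inverse is $f \mapsto (q(f), f q(f)^{-1})$. The last claim is immediate.
\end{proof}

So the issue is whether $\Int F$ has other retractions.

\begin{defn}
A \define{twist} of $F$ is a family of homomorphisms $\chi \maps F(w) \to \mathrm{Aut}_{\Sym(C)}(w)$ such that
\[ \chi(\sigma(g)) = \sigma \chi(g) \sigma^{-1}, \qquad \chi(g \sqcup h) = \chi(g) \otimes \chi(h). \]
It is \define{trivial} if $\chi(g) = 1$ for all $g$.
\end{defn}

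These equations say exactly that $q_\chi(g\sigma) = \chi(g)\sigma$ is a retraction of $\Int F$, and every retraction has this form. Let $F^\chi$ be the kernel of $q_\chi$. Its elements are the $g\chi(g)^{-1}$ with $g \in F(w)$. So $F^\chi$ has the same networks, permutation actions and disjoint unions as $F$, but the new overlay
\[ g * h = g \cdot \chi(g)^{-1}(h). \]

\begin{thm}
\label{thm:twists}
For monoid-valued models $F$ and $G$, the following are equivalent:
\begin{enumerate}
\item $\CN_F$ and $\CN_G$ are isomorphic;
\item $\CN_F$ and $\CN_G$ are equivalent;
\item $G \cong F^\chi$ for some twist $\chi$ of $F$.
\end{enumerate}
\end{thm}

\begin{proof}
Item 3 implies item 1 by Lemma \ref{lem:kernel}, and item 1 implies item 2. Given item 2, there is a symmetric monoidal equivalence $H \maps \Int G \to \Int F$. By Lemmas \ref{lem:colors} and \ref{lem:straighten} we may assume it is strict and the identity on objects. It is then an isomorphism of props, and $p_G H^{-1}$ is a retraction of $\Int F$ whose kernel is isomorphic to $G$.
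\end{proof}

One-colored props have products, formed by taking products of hom-sets. A retraction of any factor gives a retraction of the product. This supplies examples.

\begin{ex}[\textbf{Graphs with a permutation}]
\label{ex:two_rules}
The prop $\Int \SG \times \Sym$ has one retraction from each factor. Their kernels are the models $\SG(n) \times S_n$ and $\SG(n) \rtimes S_n$ of Eq.~\ref{eq:two_rules}, which therefore have isomorphic props and operads. They are not isomorphic: for $n = 3$, all idempotents are central in the first monoid but not in the second.
\end{ex}

\begin{ex}[\textbf{Many models with one operad}]
\label{ex:many}
For a monoid $M$, let $\Lambda_M(n) = M^n$ be the model of $M$-labelled vertices, with concatenation as disjoint union. Take a finite set $\Pi$ of odd primes and form the prop $\prod_{\ell \in \Pi} \Int \Lambda_{\Z/\ell}$. The retraction from the factor $\ell$ has a kernel $K_\ell$ valued in finite groups, with
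\[ K_\ell(2) = (\Z/\ell)^2 \times \prod_{m \in \Pi,\; m \ne \ell} \bigl((\Z/m)^2 \rtimes S_2\bigr). \]
Here $\ell$ is the only prime in $\Pi$ whose Sylow subgroup is central. So arbitrarily many nonisomorphic models can share one operad.
\end{ex}

The same phenomenon is familiar from the virtual braid group, which is a semidirect product with $S_n$ in two different ways \cite{BB}. Next we show that it can only occur when the monoids have very large finite quotients.

\begin{defn}
A model $F$ is \define{tame} if there is a finite group that embeds in no finite quotient group of any $F(w)$.
\end{defn}

\begin{lem}
\label{lem:identity}
If the monoids $F(w)$ all obey one nontrivial identity, then $F$ is tame.
\end{lem}

\begin{proof}
The two sides of the identity are distinct elements of a free group. Free groups are residually finite, so the identity fails in some finite group. But it holds in every subgroup of a quotient group of $F(w)$.
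\end{proof}

\begin{thm}
\label{thm:full}
Let $F$ and $G$ be monoid-valued models with $F$ tame. Then every morphism of props $H \maps \Int F \to \Int G$ is induced by a unique morphism of network models. In particular, every twist of $F$ is trivial.
\end{thm}

\begin{proof}
Let $f$ be the map of colors given by $H$, so that $H$ restricts to $f_*$ on $\Sym(C)$. For a word $w$ of length $n$, let $\chi_w \maps F(w) \to S_n$ be the restriction of $p_G H$. We claim that $\chi_w$ is trivial.

Suppose instead that $\pi = \chi_w(g)$ sends $i$ to $i' \ne i$. Let $c$ be the $i$th letter of $w$, let $k \ge 1$, and let $N \subseteq S_{n+k}$ be the image of $\chi_{wc^k}$. This is a submonoid of a finite group, hence a group. It contains $\chi_{wc^k}(g \sqcup 1)$, which is $\pi$ extended by $k$ fixed points. For $n < j \le n+k$ the transposition $\tau = (i\;j)$ is an automorphism of $wc^k$, so it normalizes $N$. Hence $N$ contains the 3-cycle
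\[ \pi \, (\tau \pi^{-1} \tau) = (i'\;j)(i\;j). \]
As $j$ varies, these generate the alternating group on $k+2$ points. Every finite group embeds in this group for large $k$, contradicting tameness.

Thus $H$ maps $F(w)$ into $G(f_* w)$. These homomorphisms commute with permutations and with $\sqcup$, so they form the unique morphism of models inducing $H$. For the last claim, take $G$ to be the $C$-colored model whose monoids are trivial, and $H = q_\chi$.
\end{proof}

\begin{ex}[\textbf{Graphs with weighted edges}]
\label{ex:weighted}
For any monoid $M$, let $\Gamma_M(n) = M^{\binom{n}{2}}$ be the model of \cite{BFMP} whose networks are complete graphs with edges labelled by $M$. It need not be tame, but every twist $\chi$ is trivial. Indeed, for $g \in \Gamma_M(2)$, the elements $g \sqcup 1$ and $1 \sqcup g$ of $\Gamma_M(3)$ commute. Since $(1\;2)$ and $(2\;3)$ do not, $\chi(g) = 1$. And $\Gamma_M(n)$ is generated by the elements $\sigma(g \sqcup 1)$ with $g \in \Gamma_M(2)$.
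\end{ex}

\section{Operads from their algebras}
\label{sec:morita}

This section applies to any operad $O$. Its \define{Cauchy completion} $\ol{O}$ has as types the pairs $(t,e)$ with $e \in O(t;t)$ idempotent. The operations from $(t_1,e_1),\dots,(t_n,e_n)$ to $(t,e)$ are the $f \in O(t_1,\dots,t_n;t)$ with $e \circ f = f = f \circ (e_1,\dots,e_n)$. Idempotent unary operations split in $\ol O$.

Caviglia and Guti\'errez \cite{CG} proved that restriction $H^* \maps \Alg(O') \to \Alg(O)$ along a morphism $H \maps O \to O'$ is an equivalence if and only if $H$ is fully faithful and every type of $O'$ is a retract of one in its image. In particular we may identify $\Alg(\ol O)$ with $\Alg(O)$.

Let $L(t_1,\dots,t_n)$ be the free algebra on generators $x_i$ of type $t_i$. It is the coproduct of the $L(t_i)$, and we call $n$ its \define{rank}. Its elements are expressions $\theta(x_{i_1},\dots,x_{i_m})$, where $\theta$ is an operation, modulo simultaneous permutation of the inputs of $\theta$ and the arguments. So the number of occurrences of $x_j$ in an element is well defined; call it $\deg_j$. An element is \define{multilinear} if all its degrees are 1. It is then uniquely of the form $\theta(x_1,\dots,x_n)$. Since $\hom(L(s),A) = A(s)$, we obtain
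\begin{equation}
\label{eq:multilinear}
O(t_1,\dots,t_n;s) \cong \{\text{multilinear maps } L(s) \to L(t_1) + \cdots + L(t_n)\}.
\end{equation}
Here $\theta \circ (\theta_1,\dots,\theta_n)$ corresponds to $\theta$ followed by $\theta_1 + \cdots + \theta_n$, identities correspond to identities, and $S_n$ acts by permuting summands.

A homomorphism $\phi$ between free algebras of finite rank has a \define{degree matrix} $M(\phi)_{ij} = \deg_j \phi(x_i)$, and $M(\psi\phi) = M(\phi)M(\psi)$. Hence isomorphic free algebras have equal rank. An isomorphism $L(s) \to L(t)$ has degree 1, so it is given by an invertible unary operation.

\begin{lem}
\label{lem:retract}
If idempotent unary operations split in $O$, then every retract of a free algebra of finite rank is free of finite rank.
\end{lem}

\begin{proof}
Let $R$ be a retract of $L = L(t_1,\dots,t_n)$, with $n$ as small as possible. Choose $\iota \maps R \to L$ and $r \maps L \to R$ with $r\iota = 1$. Put $\epsilon = \iota r$ and $M = M(\epsilon)$, so that $M^2 = M$. Let $L_j \subseteq L$ consist of the elements with $\deg_j = 0$. It is free of rank $n-1$.

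If column $j$ of $M$ vanishes, then $\iota(R) \subseteq L_j$, so $R$ is a retract of $L_j$. If row $j$ vanishes, then $\epsilon(x_j) \in L_j$, so $r(x_j) = r\epsilon(x_j) \in r(L_j)$. Then $r$ maps $L_j$ onto $R$, and this surjection splits because $R$ is projective. Both cases contradict minimality.

So $M$ has no zero row or column. Let $\mathbf 1$ be the column vector of ones. The vector $M\mathbf{1} - \mathbf{1}$ is nonnegative and is annihilated by $M$. Since no column of $M$ vanishes, it is zero. Thus each row of $M$ has a single nonzero entry, equal to 1, and $M$ is a permutation matrix. Being idempotent, it is the identity.

It follows that $\epsilon(x_i) = e_i(x_i)$ for idempotents $e_i \in O(t_i;t_i)$. If $e_i$ splits through the type $s_i$, then $\epsilon$ splits through $L(s_1,\dots,s_n)$, which is therefore isomorphic to $R$.
\end{proof}

Now consider a map $\phi \maps X \to Y = Y_1 + \cdots + Y_n$ in any category with finite coproducts. Say that $\phi$ \define{involves} $Y_j$ if it does not factor through the coproduct of the other summands. Say that it \define{repeats} $Y_j$ if it lifts, along the fold map $Y + Y_j \to Y$, to a map involving both copies of $Y_j$.

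\begin{lem}
\label{lem:linear}
A map $L(s) \to L(t_1) + \cdots + L(t_n)$ is multilinear if and only if it involves every summand and repeats none.
\end{lem}

\begin{proof}
It involves the $j$th summand exactly when $\deg_j \ge 1$. The fold map adds the degrees in the two copies of $x_j$, so repeating this summand implies $\deg_j \ge 2$. Conversely, if $\deg_j \ge 2$, replacing one occurrence of $x_j$ by its new copy gives the required lift.
\end{proof}

\begin{thm}
\label{thm:morita}
Let $O$ and $O'$ be operads.
\begin{enumerate}
\item Every equivalence of categories $\Alg(O') \to \Alg(O)$ is isomorphic to $H^*$ for an equivalence of operads $H \maps \ol{O} \to \ol{O'}$. Thus $\Alg(O) \simeq \Alg(O')$ if and only if $\ol{O} \simeq \ol{O'}$.
\item If $H,K \maps O \to O'$ are morphisms with $H^* \cong K^*$, then $H \cong K$.
\end{enumerate}
\end{thm}

\begin{proof}
For item 1, replace both operads by their Cauchy completions, and let $\Phi \maps \Alg(O) \to \Alg(O')$ be inverse to the given equivalence. The retracts of free algebras of finite rank are the finitely presentable regular projective objects \cite{ARV}. So by Lemma \ref{lem:retract}, $\Phi$ and $\Phi^{-1}$ preserve the class of free algebras of finite rank.

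Write $\Phi L(t) \cong L(s_1) + \cdots + L(s_k)$. The ranks of the algebras $\Phi^{-1}L(s_j)$ sum to 1, and none is 0, since $L(s_j)$ is not initial. So $k = 1$, and we can choose a type $Ht$ and an isomorphism $\Phi L(t) \cong L(Ht)$. As $\Phi$ preserves coproducts, we get bijections
\[ \hom\bigl(L(s), L(t_1,\dots,t_n)\bigr) \cong \hom\bigl(L(Hs), L(Ht_1,\dots,Ht_n)\bigr). \]
These match the multilinear maps by Lemma \ref{lem:linear}. They respect composites, sums, identities and permutations of summands. By Eq.~\ref{eq:multilinear}, they make $H$ a fully faithful morphism of operads.

The rank argument applies to $\Phi^{-1}$ too. So for each type $s$ of $O'$ we have $L(s) \cong L(Ht)$ for some $t$, whence $s \cong Ht$. Thus $H$ is an equivalence. Finally, the bijections
\[ A(t) = \hom(L(t),A) \cong \hom(L(Ht),\Phi A) = (\Phi A)(Ht) \]
are natural in $A$. They respect operations, since these act by precomposition with the maps in Eq.~\ref{eq:multilinear}. So $H^*\Phi \cong 1$, as required.

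For item 2, an isomorphism $H^* \cong K^*$ gives bijections $A(Ht) \to A(Kt)$ natural in $A$. By the Yoneda lemma these come from isomorphisms $L(Kt) \to L(Ht)$, hence from invertible operations $\alpha_t \maps Ht \to Kt$. They commute with the action of any $\theta \in O(t_1,\dots,t_n;s)$. Evaluating on the generators of $L(Ht_1,\dots,Ht_n)$ gives $\alpha_s \circ H\theta = K\theta \circ (\alpha_{t_1},\dots,\alpha_{t_n})$.
\end{proof}

\section{Network models from their algebras}
\label{sec:algebras}

Cauchy completion of categories preserves finite products. Applying it to each $F(w)$ thus turns any network model $F$ into a network model $\ol F$, which is connected if $F$ is. An idempotent $(\sigma,g)$ in $\Int F$ has $\sigma = 1$, so comparing definitions gives
\begin{equation}
\label{eq:completion}
\ol{\CN_F} \cong \CN_{\ol F}.
\end{equation}

Now let $F$ be monoid-valued, and choose an idempotent $e_c \in F(c)$ for each color. For $w = c_1 \cdots c_n$ put $e_w = e_{c_1} \sqcup \cdots \sqcup e_{c_n}$. Then $\sigma(e_w) = e_{w'}$ for every $\sigma \maps w \to w'$. So the monoids $e_w F(w) e_w$, with units $e_w$, form a network model.

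\begin{defn}
This model is the \define{corner} $eFe$. It is \define{full} if for each color $c$ there are $a,b \in F(c)$ with $a e_c b = 1$.
\end{defn}

The prop $\Int eFe$ is the full subcategory of $\Int \ol F$ on the objects $(w,e_w)$. Full idempotents govern Morita equivalence of monoids, by Knauer \cite{Knauer} and Banaschewski \cite{Banaschewski}. For network models they combine with twists:

\begin{thm}
\label{thm:classification}
Let $F$ and $G$ be monoid-valued models. Then $\Alg(\CN_F) \simeq \Alg(\CN_G)$ if and only if $G \cong (eFe)^\chi$ for some full corner $eFe$ and some twist $\chi$ of it.
\end{thm}

\begin{proof}
Suppose $eFe$ is full. Then $(c,1)$ is a retract of $(c,e_c)$ in $\Int \ol F$. Tensoring, $(w,1)$ is a retract of $(w,e_w)$, and hence so is every object over $w$. By the criterion of \cite{CG}, the inclusion $\CN_{eFe} \to \CN_{\ol F}$ induces an equivalence on algebras. Twisting does not change the operad, so this proves sufficiency.

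Conversely, by Thm.~\ref{thm:morita} and Eq.~\ref{eq:completion}, an equivalence $\Alg(\CN_F) \to \Alg(\CN_G)$ comes from a symmetric monoidal equivalence $H \maps \Int \ol G \to \Int \ol F$. Identify the colors using Lemma \ref{lem:colors}, and write $H(c,1) = (c,e_c)$. Every object of $\Int \ol G$ over $c$ is a retract of $(c,1)$. So every object of $\Int \ol F$ over $c$ is a retract of $(c,e_c)$. Applied to $(c,1)$, this says that $eFe$ is full.

By Lemma \ref{lem:straighten}, the restriction of $H$ to $\Int G$ is monoidally isomorphic to a strict functor $H'$ with $H'(w) = (w,e_w)$. It is fully faithful, so it is an isomorphism of props $\Int G \to \Int eFe$. Now apply Thm.~\ref{thm:twists}.
\end{proof}

When there are no proper full corners and no nontrivial twists, we also recover the isomorphisms between models.

\begin{thm}
\label{thm:rigid}
Let $F$ be a monoid-valued model with no nontrivial twist. Suppose that $ab = 1$ implies $ba = 1$ in $F(c)$, for each color $c$. Then for any monoid-valued model $G$, every equivalence $\Alg(\CN_F) \to \Alg(\CN_G)$ is isomorphic to restriction along an isomorphism of models $h \maps G \to F$. This $h$ is unique up to conjugation by the elements $u_{c_1} \sqcup \cdots \sqcup u_{c_n}$, for a family of invertible elements $u_c \in F(c)$.
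\end{thm}

\begin{proof}
If $a e_c b = 1$ then $e_c ba = 1$, so $e_c = e_c e_c ba = 1$. So the functor $H'$ in the previous proof is an isomorphism of props $\Int G \to \Int F$ inducing the given equivalence. The retraction $p_G H'^{-1}$ must equal $p_F$. Thus $H'$ restricts to an isomorphism $h \maps G \to F$ of kernels, and is induced by it.

If $h'$ is another choice, Thm.~\ref{thm:morita} gives a monoidal natural isomorphism between the functors induced by $h$ and $h'$. Its components at colors are isomorphisms between one-letter words. So $h$ and $h'$ agree on colors, and these components are invertible elements $u_c$. The other components are their disjoint unions, and naturality says that these conjugate $h$ to $h'$.
\end{proof}

\begin{ex}[\textbf{Graphs with weighted edges, revisited}]
Since $\Gamma_M(1)$ is trivial, Thm.~\ref{thm:rigid} applies to $\Gamma_M$ by Ex.~\ref{ex:weighted}. This model is generated by $\Gamma_M(2) = M$, so isomorphisms $\Gamma_N \to \Gamma_M$ are the same as isomorphisms of monoids $N \to M$. These therefore correspond bijectively to isomorphism classes of equivalences $\Alg(\CN_{\Gamma_M}) \to \Alg(\CN_{\Gamma_N})$. For instance, every self-equivalence of $\Alg(\CN_\SG)$ is isomorphic to the identity.
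\end{ex}

The \define{bicyclic monoid} is $\Bic = \langle a,b \mid ab = 1\rangle$. Its elements are uniquely of the form $b^m a^n$, and
\[ b^m a^n \cdot b^{m'} a^{n'} = b^{m-n+k} a^{n'-m'+k}, \qquad k = \max(n,m'). \]

\begin{ex}[\textbf{Different operads with the same algebras}]
\label{ex:bicyclic}
Let $M \subseteq \Bic \times \Bic$ consist of the pairs $(b^m a^n, b^{m+d} a^{n+d})$ with $|d| \le 1$ and all exponents nonnegative. It is a submonoid, since $\max(n+d,m'+d')$ differs from $\max(n,m')$ by at most 1 when $|d|,|d'| \le 1$. Its idempotents are
\[ \epsilon_{ij} = (b^i a^i, b^j a^j), \qquad |i-j| \le 1, \]
and they multiply by taking the maximum in each index. The idempotent $e = \epsilon_{10}$ satisfies $(a,a)\,e\,(b,b) = 1$.

Order idempotents by setting $\epsilon \le \epsilon'$ when $\epsilon\epsilon' = \epsilon$. The idempotents of $eMe$ other than its unit are the $\epsilon_{ij}$ with $i,j \ge 1$, and $\epsilon_{11}$ is the greatest of them. In $M$ there is no greatest idempotent other than the unit, since only the unit lies above both $\epsilon_{10}$ and $\epsilon_{01}$. So $eMe \not\cong M$.

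In the notation of Ex.~\ref{ex:many}, $\Lambda_{eMe}$ is a full corner of $\Lambda_M$. These two models have equivalent categories of algebras, but are not isomorphic. Their operads are not even equivalent, since twisting does not change the monoid at a one-letter word.
\end{ex}

Following Moeller \cite{Moeller}, we now consider models with values in a \define{variety} of monoids, meaning the class of all monoids obeying some set of identities.

\begin{thm}
\label{thm:varieties}
Let $\V$ be a variety of monoids.
\begin{enumerate}
\item The following are equivalent: $\V$ is not the variety of all monoids; the functor $\Int$ from $\V$-valued models to props is fully faithful; any two $\V$-valued models with equivalent operads are isomorphic.
\item The following are equivalent: $\Bic \notin \V$; any two $\V$-valued models with equivalent categories of algebras are isomorphic.
\end{enumerate}
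\end{thm}

\begin{proof}
If $\V$ is proper, its models are tame by Lemma \ref{lem:identity}. The other two conditions in item 1 then follow from Thms.~\ref{thm:full} and \ref{thm:twists}. For the variety of all monoids both fail, by Ex.~\ref{ex:two_rules}.

In any monoid, elements with $ab = 1 \ne ba$ generate a copy of $\Bic$ \cite[Lemma 1.31]{CP}. So if $\Bic \notin \V$, then $ab = 1$ implies $ba = 1$ throughout $\V$. Also $\V$ is proper, so its models have no nontrivial twists, and Thm.~\ref{thm:rigid} applies. If $\Bic \in \V$, use Ex.~\ref{ex:bicyclic}. Both models there are $\V$-valued, since $M$ is a submonoid of $\Bic \times \Bic$ and $eMe$ is a submonoid of $(ba\Bic ba) \times \Bic \cong \Bic \times \Bic$.
\end{proof}

The two items give different conditions on $\V$, because $\Bic$ obeys a nontrivial identity \cite{Adian}.

\section{The image of the Grothendieck construction}
\label{sec:grothendieck}

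For $\Cat$-valued models we need a replacement for Lemma \ref{lem:kernel}. We work over an arbitrary operad $B$.

Let $F$ be a $B$-algebra in $\Cat$, with all axioms holding strictly, and write $\theta_*$ for the action of an operation $\theta$. Its Grothendieck construction is an operad $\Int_B F$ with a projection to $B$. The types are pairs $(b,x)$ with $x \in F(b)$. An operation from $(b_1,x_1),\dots,(b_n,x_n)$ to $(b,x)$ is a pair $(\theta,g)$ with $\theta \in B(b_1,\dots,b_n;b)$ and $g \maps \theta_*(x_1,\dots,x_n) \to x$. The structure is
\[ (\theta,g) \circ (\theta_i,g_i)_i = \bigl(\theta \circ (\theta_i)_i,\; g \circ \theta_*(g_i)_i\bigr), \qquad (\theta,g)\sigma = (\theta\sigma,g). \]
If $B = \op(\A)$, then $F$ is a lax symmetric monoidal functor $\A \to \Cat$, and $\Int_B F$ is the operad of the symmetric monoidal category $\Int F$ of \cite{BFMP}.

Let $p \maps O \to B$ be a morphism of operads. Recall \cite{HermidaFib,Heuts} that $u \in O(x_1,\dots,x_n;y)$ is \define{cocartesian} if composition with $u$ and $pu$ gives a pullback square
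\[
\begin{array}{ccc}
O(y,\vec z\,;t) & \longrightarrow & O(\vec x,\vec z\,;t) \\
\downarrow & & \downarrow \\
B(py,p\vec z\,;pt) & \longrightarrow & B(p\vec x,p\vec z\,;pt)
\end{array}
\]
for every list $\vec z$ and type $t$. We call $p$ an \define{opfibration} if every $\theta \in B(p\vec x;b)$ has a cocartesian lift with source $\vec x$. Invertible unary operations are cocartesian, as are permutations of cocartesian operations. Pasting pullback squares gives:
\begin{itemize}
\item[$(*)$] If $u_1,\dots,u_k$ are cocartesian, any operation $v$ over $\phi \circ (pu_1,\dots,pu_k)$ whose source is the concatenation of their sources is $v' \circ (u_1,\dots,u_k)$ for a unique $v'$ over $\phi$. Moreover $v'$ is cocartesian if and only if $v$ is.
\end{itemize}
A unary operation is \define{vertical} if it lies over an identity. An \define{equivalence over $B$} is a fully faithful morphism commuting with the projections, such that each type of the target is vertically isomorphic to one in the image. It has an inverse of the same kind, up to vertical isomorphism, and it preserves and reflects cocartesian operations.

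\begin{defn}
The morphism $p$ \define{reflects symmetries} if, whenever $f \in O(x_1,\dots,x_n;y)$ and $\sigma \in S_n$ satisfy $x_{\sigma i} = x_i$ for all $i$ and $p(f)\sigma = p(f)$, we have $f\sigma = f$.
\end{defn}

\begin{thm}
\label{thm:strict}
An operad $O$ with a morphism $p \maps O \to B$ is equivalent over $B$ to $\Int_B F$, for some $B$-algebra $F$ in $\Cat$, if and only if $p$ is an opfibration that reflects symmetries.
\end{thm}

\begin{proof}
The operations $(\theta,1)$ of $\Int_B F$ are cocartesian, and the formula $(\theta,g)\sigma = (\theta\sigma,g)$ shows that its projection reflects symmetries. Both properties pass to $O$ along an equivalence $O \to \Int_B F$ over $B$.

For the converse we use the idea of Power's coherence theorem \cite{Power}: take the objects from a free algebra and the morphisms from $O$. Let $X$ be the free $B$-algebra in $\Set$ with one generator $[x]$ of type $px$ for each type $x$ of $O$. A \emph{representative} of $\xi \in X(b)$ is a tuple $r = (\theta;x_1,\dots,x_n)$ with $\xi = \theta([x_1],\dots,[x_n])$. The representatives of $\xi$ form one orbit of the action $r\sigma = (\theta\sigma;x_{\sigma 1},\dots,x_{\sigma n})$.

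For each $\xi$ choose one representative $r$, and a cocartesian operation $u_r$ over $\theta$ with source $x_1,\dots,x_n$. Call its target $E\xi$. For $\xi = [x]$ take $u_r = 1_x$. For the other representatives, put
\[ u_{r\sigma} = u_r \sigma. \]
This is well defined: if $r\sigma = r$, then $u_r\sigma = u_r$ because $p$ reflects symmetries. The displayed equation now holds for all representatives.

Let $\phi \in B(b_1,\dots,b_k;b)$, and let $\xi_i \in X(b_i)$ have representatives $r_i$. Substitution gives a representative $\phi(r_1,\dots,r_k)$ of $\phi(\xi_1,\dots,\xi_k)$. By $(*)$ there is a unique operation
\[ c_\phi = c_\phi(\xi_1,\dots,\xi_k) \in O\bigl(E\xi_1,\dots,E\xi_k; E\phi(\xi_1,\dots,\xi_k)\bigr) \]
over $\phi$ such that
\begin{equation}
\label{eq:c}
c_\phi \circ (u_{r_1},\dots,u_{r_k}) = u_{\phi(r_1,\dots,r_k)},
\end{equation}
and it is cocartesian. Replacing each $r_i$ by $r_i\sigma_i$ acts on both sides by the block sum of the $\sigma_i$. So $c_\phi$ does not depend on the representatives. With the evident arguments, we have
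\begin{equation}
\label{eq:split}
c_1 = 1, \qquad c_{\phi\sigma} = c_\phi\,\sigma, \qquad c_{\phi \circ (\phi_1,\dots,\phi_k)} = c_\phi \circ (c_{\phi_1},\dots,c_{\phi_k}).
\end{equation}
In each case the right side obeys the equation that defines the left side. This is clear for the first. For the second, if $\tilde\sigma$ is the block permutation induced by $\sigma$, then
\[ (c_\phi\,\sigma) \circ (u_{r_{\sigma i}})_i = u_{\phi(r_1,\dots,r_k)}\,\tilde\sigma = u_{(\phi\sigma)(r_{\sigma 1},\dots,r_{\sigma k})}. \]
For the third, apply Eq.~\ref{eq:c} first to each $\phi_i$ and then to $\phi$.

Let $F(b)$ be the category with object set $X(b)$ whose morphisms $\xi \to \xi'$ are the vertical operations $E\xi \to E\xi'$. Let $\phi_*$ act on objects as in $X$. For morphisms $g_i \maps \xi_i \to \xi_i'$, let $\phi_*(g_1,\dots,g_k)$ be the unique vertical operation with
\begin{equation}
\label{eq:action}
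\phi_*(g_1,\dots,g_k) \circ c_\phi(\xi_1,\dots,\xi_k) = c_\phi(\xi'_1,\dots,\xi'_k) \circ (g_1,\dots,g_k).
\end{equation}
By uniqueness, $\phi_*$ is a functor. The unit, equivariance and associativity laws hold on objects since $X$ is an algebra. On morphisms they follow by uniqueness from the three parts of Eq.~\ref{eq:split}. So $F$ is a $B$-algebra in $\Cat$.

Define $\Int_B F \to O$ by $(b,\xi) \mapsto E\xi$ and $(\phi,g) \mapsto g \circ c_\phi$. By Eqs.~\ref{eq:split} and \ref{eq:action} this is a morphism of operads over $B$. It is fully faithful because each $c_\phi$ is cocartesian, and surjective on types because $E[x] = x$.
\end{proof}

When $B$ is terminal, this recovers the known criterion for a symmetric monoidal category to be equivalent to a strictly commutative one: all self-braidings must be identities \cite{Kim}.

A morphism of $B$-algebras in $\Cat$ is a \define{levelwise equivalence} if each component is an equivalence of categories. Call $F$ and $G$ \define{equivalent} if there are levelwise equivalences $F \leftarrow K \to G$. The algebra in Thm.~\ref{thm:strict} is unique in this sense, by the standard device of the pseudolimit of an arrow \cite{BKP}:

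\begin{prop}
\label{prop:span}
$F$ and $G$ are equivalent if and only if $\Int_B F$ and $\Int_B G$ are equivalent over $B$.
\end{prop}

\begin{proof}
A levelwise equivalence induces an equivalence over $B$. Conversely, an equivalence $H \maps \Int_B F \to \Int_B G$ over $B$ restricts to equivalences $F(b) \to G(b)$. Write $H(\theta,1) = (\theta,\mu_\theta)$, where
\[ \mu_\theta \maps \theta_*(Hx_1,\dots,Hx_n) \to H\theta_*(x_1,\dots,x_n). \]
This is invertible since $H(\theta,1)$ is cocartesian. As $H$ is a morphism of operads, $\mu_\theta$ is natural in the $x_i$, and
\[ \mu_1 = 1, \qquad \mu_{\theta\sigma} = \mu_\theta, \qquad \mu_{\theta \circ (\theta_i)_i} = \mu_\theta \circ \theta_*(\mu_{\theta_i})_i. \]
Let $K(b)$ be the category of triples $(x,y,\alpha)$ with $x \in F(b)$, $y \in G(b)$ and $\alpha \maps Hx \to y$ invertible. Its morphisms are pairs of morphisms commuting with the $\alpha$'s. Put
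\[ \theta_*(x_i,y_i,\alpha_i)_i = \bigl(\theta_*(x_i)_i,\; \theta_*(y_i)_i,\; \theta_*(\alpha_i)_i \circ \mu_\theta^{-1}\bigr), \]
and let $\theta_*$ act componentwise on morphisms. The properties of $\mu$ make $K$ a $B$-algebra, and its two projections are levelwise equivalences.
\end{proof}

\section{General network models}
\label{sec:general}

Let $T_C = \op(\Sym(C))$. A $C$-colored network model is a $T_C$-algebra in $\Cat$, so we have just defined equivalence of such models.

\begin{defn}
A \define{$C$-grading} of an operad $O$ is a morphism $p \maps O \to T_C$ such that $S_2$ acts trivially on $O(x,x;y)$ whenever $px = I$. Graded operads $(O,p)$ and $(O',p')$ are \define{equivalent} if there is an equivalence $H \maps O \to O'$ with $p'H \cong p$.
\end{defn}

The projection $p_F$ is a grading of $\CN_F$, since it reflects symmetries and the braiding of $I$ with itself is the identity.

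\begin{thm}
\label{thm:recognition}
The map $F \mapsto (\CN_F,p_F)$ gives a bijection from equivalence classes of $C$-colored network models to equivalence classes of representable $C$-graded operads. In particular, an operad is equivalent to a network operad if and only if it is representable and has a grading.
\end{thm}

\begin{proof}
The map is well defined by Prop.~\ref{prop:span}.

For surjectivity, let $(O,p)$ be representable and graded. Let $O'$ have as types the triples $(x,w,\alpha)$ with $\alpha \maps px \to w$ in $\Sym(C)$, and as operations those of $O$ between the first components. Define $p'(x,w,\alpha) = w$ and $p'(f) = \alpha \circ p(f) \circ (\alpha_1^{-1},\dots,\alpha_n^{-1})$, where $\alpha_i$ and $\alpha$ belong to the source and target of $f$. Then $(O',p')$ is a representable graded operad equivalent to $(O,p)$. We check the two conditions of Thm.~\ref{thm:strict}.

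Since $\Sym(C)$ is a groupoid, every operation of $T_C$ is universal. So universal operations of $O'$ are cocartesian: both horizontal maps in the defining square are bijections. Given types $(x_i,w_i,\alpha_i)$ and a morphism $\theta \maps w_1 \cdots w_n \to w$, choose a universal $u \in O(x_1,\dots,x_n;y)$ and put
\[ \alpha = \theta \circ (\alpha_1 \otimes \cdots \otimes \alpha_n) \circ p(u)^{-1}. \]
Then $u$, with target $(y,w,\alpha)$, lies over $\theta$. So $p'$ is an opfibration.

Next suppose that $f \in O'(y_1,\dots,y_n;y)$, that $y_{\sigma i} = y_i$ for all $i$, and that $p'(f)\sigma = p'(f)$. As $p'(f)$ is invertible in $\Sym(C)$, the block permutation induced by $\sigma$ on $p'(y_1)\cdots p'(y_n)$ is the identity. So $\sigma$ fixes every $i$ with $p'(y_i) \ne I$. It is thus a product of transpositions $(i\;j)$ with $y_i = y_j$ lying over $I$. For each of these, $f$ factors, after reordering its inputs, through a universal operation with source $y_i,y_j$. That operation is fixed by $S_2$ since $p'$ is a grading, so $f$ is fixed by $(i\;j)$. Hence $p'$ reflects symmetries, and Thm.~\ref{thm:strict} supplies a model.

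For injectivity, let $H \maps \CN_F \to \CN_G$ be an equivalence, with a natural isomorphism $\alpha \maps p_G H \Rightarrow p_F$. Conjugating $H$ by the isomorphisms $(\alpha_x,1)$ of $\Int G$, we may assume $p_G H = p_F$. Any type $y$ of $\CN_G$ admits an isomorphism $\beta \maps Hx \to y$. If $\beta$ lies over $\sigma$, then $\beta \circ H(\sigma,1)^{-1}$ is a vertical isomorphism to $y$ from a type in the image of $H$. So $H$ is an equivalence over $T_C$, and Prop.~\ref{prop:span} applies.
\end{proof}

\begin{ex}[\textbf{A fibration that is not a network model}]
Let $\A$ be a skeleton of the category of finite sets, under disjoint union. Every object receives a map from the unit, so any morphism $\op(\A) \to T_C$ sends every type to $I$. The self-braiding of a one-element set is nontrivial, so there is no grading. Thus $\op(\A)$ is not equivalent to any network operad, although the constant functor $\A \to \Sym$ at $I$ is a symmetric monoidal opfibration in the sense of \cite{MV}.
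\end{ex}

Combining Thm.~\ref{thm:recognition} with Thm.~\ref{thm:morita} and Eq.~\ref{eq:completion} gives a classification with no hypothesis on the models.

\begin{cor}
\label{cor:general}
Let $F$ and $G$ be network models, and let $O$ be an operad.
\begin{enumerate}
\item $\CN_F \simeq \CN_G$ if and only if $G$ corresponds under Thm.~\ref{thm:recognition} to some grading of $\CN_F$.
\item $\Alg(\CN_F) \simeq \Alg(\CN_G)$ if and only if $\ol G$ corresponds to some grading of $\CN_{\ol F}$.
\item $\Alg(O)$ is equivalent to the category of algebras of a network operad if and only if $\ol O$ is representable and has a grading.
\end{enumerate}
\end{cor}

Without connectedness, even the number of colors can be lost. The terminal $C$-colored model, and the one-colored model sending $n$ to the discrete category $C^n$, both have the operad $T_C$. For connected models, on the other hand, twists are again the only obstruction.

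Let $F$ be connected, and choose an object $a_c \in F(c)$ for each color. Put $a_w = a_{c_1} \sqcup \cdots \sqcup a_{c_n}$, so that $\sigma(a_w) = a_{w'}$ for every $\sigma \maps w \to w'$. Let $\pi_1F(w)$ be the automorphism group of $a_w$ in the groupoid obtained by inverting all morphisms of $F(w)$. Passing to this groupoid preserves finite products, so $\pi_1 F$ is a group-valued network model.

\begin{thm}
\label{thm:connected}
Let $F$ and $G$ be connected models, and suppose $\pi_1 F$ has no nontrivial twist. Then $\CN_F \simeq \CN_G$ if and only if $F$ and $G$ are equivalent after renaming colors. Likewise, $\Alg(\CN_F) \simeq \Alg(\CN_G)$ if and only if $\ol F$ and $\ol G$ are equivalent after renaming colors.
\end{thm}

\begin{proof}
Equivalent models have equivalent operads. Conversely, let $H \maps \Int F \to \Int G$ be a symmetric monoidal equivalence. Identify the colors by Lemma \ref{lem:colors} and put $q = p_G H$. By Thm.~\ref{thm:recognition} it suffices to find a monoidal natural isomorphism $p_F \cong q$.

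There is a strict symmetric monoidal functor $s \maps \Sym(C) \to \Int F$ with $s(w) = (w,a_w)$ and $s(\sigma) = (\sigma,1)$. As $qs$ fixes the colors, Lemma \ref{lem:straighten} and the freeness of $\Sym(C)$ give a monoidal natural isomorphism $\phi_w \maps w \to q(w,a_w)$.

The target of $q$ is a groupoid, so we can apply $q$ to zigzags of morphisms in $F(w)$. For $\gamma \in \pi_1F(w)$, put
\[ \chi(\gamma) = \phi_w^{-1}\, q(\gamma)\, \phi_w. \]
This is equivariant because $\phi$ is natural and $q(\sigma(\gamma)) = q(\sigma,1)\,q(\gamma)\,q(\sigma,1)^{-1}$. It sends $\sqcup$ to $\otimes$ because $\phi$ is monoidal and the structure maps of $q$ are natural. So $\chi$ is a twist of $\pi_1F$, and is trivial.

For $x \in F(w)$ we may therefore define $\phi_{(w,x)} = q(\gamma)\,\phi_w$, using any zigzag $\gamma$ from $a_w$ to $x$. These maps are natural with respect to $(1,g)$, as one sees using the zigzag $g\gamma$, and with respect to $(\sigma,1)$, using $\sigma(\gamma)$. They are monoidal, using $\gamma \sqcup \gamma'$. This proves the first claim.

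Idempotents split in any groupoid, so restriction along $F(w) \to \ol F(w)$ is an equivalence on categories of functors into a groupoid. Hence $\pi_1 \ol F \cong \pi_1 F$. The second claim now follows from the first, applied to $\ol F$ and $\ol G$, together with Thm.~\ref{thm:morita} and Eq.~\ref{eq:completion}.
\end{proof}

By Thm.~\ref{thm:full}, the hypothesis holds whenever $\pi_1F$ is tame. For example, it holds if every $F(w)$ has an initial object, such as the network with no edges, since then $\pi_1F$ is trivial.

\begin{thebibliography}{99}

\bibitem{ARV} J.\ Ad\'amek, J.\ Rosick\'y and E.\ M.\ Vitale, \textsl{Algebraic Theories}, Cambridge U.\ Press, 2011.

\bibitem{ASS} J.\ Ad\'amek, M.\ Sobral and L.\ Sousa, Morita equivalence of many-sorted algebraic theories, \textsl{J.\ Algebra} \textbf{297} (2006), 361--371.

\bibitem{Adian} S.\ I.\ Adian, Defining relations and algorithmic problems for groups and semigroups, \textsl{Proc.\ Steklov Inst.\ Math.} \textbf{85} (1966).

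\bibitem{BFMP} J.\ C.\ Baez, J.\ Foley, J.\ Moeller and B.\ S.\ Pollard, Network models. arXiv:1711.00037.

\bibitem{Banaschewski} B.\ Banaschewski, Functors into categories of $M$-sets, \textsl{Abh.\ Math.\ Sem.\ Univ.\ Hamburg} \textbf{38} (1972), 49--64.

\bibitem{BB} V.\ G.\ Bardakov and P.\ Bellingeri, Combinatorial properties of virtual braids. arXiv:math/0609563.

\bibitem{BKP} R.\ Blackwell, G.\ M.\ Kelly and A.\ J.\ Power, Two-dimensional monad theory, \textsl{J.\ Pure Appl.\ Algebra} \textbf{59} (1989), 1--41.

\bibitem{CG} G.\ Caviglia and J.\ J.\ Guti\'errez, On Morita weak equivalences of simplicial algebraic theories and operads. arXiv:1808.09045.

\bibitem{CP} A.\ H.\ Clifford and G.\ B.\ Preston, \textsl{The Algebraic Theory of Semigroups}, vol.\ I, AMS, 1961.

\bibitem{EM} A.\ D.\ Elmendorf and M.\ A.\ Mandell, Permutative categories, multicategories and algebraic $K$-theory, \textsl{Algebr.\ Geom.\ Topol.} \textbf{9} (2009), 2391--2441.

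\bibitem{HermidaRep} C.\ Hermida, Representable multicategories, \textsl{Adv.\ Math.} \textbf{151} (2000), 164--225.

\bibitem{HermidaFib} C.\ Hermida, Fibrations for abstract multicategories, \textsl{Fields Inst.\ Commun.} \textbf{43} (2004), 281--293.

\bibitem{Heuts} G.\ Heuts, Algebras over infinity-operads. arXiv:1110.1776.

\bibitem{Kim} Y.\ Kim, A note on strict commutativity of a monoidal product, \textsl{Pure Appl.\ Math.\ J.} \textbf{5} (2016), 155--159.

\bibitem{Knauer} U.\ Knauer, Projectivity of acts and Morita equivalence of monoids, \textsl{Semigroup Forum} \textbf{3} (1972), 359--370.

\bibitem{Moeller} J.\ Moeller, Noncommutative network models. arXiv:1804.07402.

\bibitem{MV} J.\ Moeller and C.\ Vasilakopoulou, Monoidal Grothendieck construction. arXiv:1809.00727.

\bibitem{Power} A.\ J.\ Power, A general coherence result, \textsl{J.\ Pure Appl.\ Algebra} \textbf{57} (1989), 165--173.

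\bibitem{Ramzi} M.\ Ramzi, A monoidal Grothendieck construction for $\infty$-categories. arXiv:2209.12569.

\bibitem{Weber} M.\ Weber, Operads as polynomial 2-monads. arXiv:1412.7599.

\bibitem{Zetto} M.\ Zetto, Enriched $\infty$-operads as marked algebras. arXiv:2607.06676.

\end{thebibliography}

\end{document}
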